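\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Recovery Probabilities of Quantum Erasure Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
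In this paper, we study the probabilities with which a quantum state, encoded into $n$ finite-dimensional carriers, can be perfectly recovered from each set of unerased carriers. Alhejji, Lordi, Baraskar, Shlosberg and Knill determined these probabilities for $n\le 4$, and derived from no-cloning an outer bound in terms of the Lov\'asz number. We prove that no-cloning is essentially the only constraint: for every $n$ and every dimension of the encoded system, the set of realizable probabilities coincides, up to its boundary, with the theta body of the disjointness graph. Consequently, the optimal recovery probability under an arbitrary distribution of erasure patterns is a weighted Lov\'asz number. We also answer two questions of these authors about the boundary. We construct a code that saturates their pentagon inequality exactly, and we show that the set of realizable probabilities is not closed for any $n\ge5$.
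\end{abstract}

\section{Introduction}\label{intro}

We consider a quantum erasure channel with an arbitrary pattern of erasures, and a receiver who may declare failure but may not make an error. Fix integers $n\ge1$ and $K\ge2$, and let $\cV$ denote the family of nonempty subsets of $[n]=\{1,\dots,n\}$. A {\em code} is a quantum channel $\mathcal{E}$ from $\CC^K$ to $H_1\otimes\cdots\otimes H_n$, where the {\em carriers} $H_i$ have finite but otherwise arbitrary dimensions. If the carriers outside $S\in\cV$ are erased, the receiver, who knows $S$, applies a completely positive trace-nonincreasing map $\mathcal{R}_S$ from $H_S\triangleq\bigotimes_{i\in S}H_i$ to $\CC^K$. We say that $S$ {\em recovers with probability} $q_S$ if
\begin{equation}\label{model}
\mathcal{R}_S\circ\tr_{[n]\setminus S}\circ\,\mathcal{E}=q_S\,\id .
\end{equation}
Let $\cQ(n,K)$ be the set of tuples $q=(q_S)_{S\in\cV}$ for which a single code satisfies (\ref{model}) for all $S$. Since a receiver can always discard the output, $\cQ(n,K)$ is downward closed in the nonnegative orthant.

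The {\em disjointness graph} $\mathcal{G}_n$ has vertex set $\cV$, two sets being adjacent when they are disjoint. Its {\em theta body} $\Theta_n$~\cite{GLS,Lovasz} consists of the tuples $q$ for which there are unit vectors $u$ and $v_S$, $S\in\cV$, in a real Euclidean space such that
\begin{equation}\label{theta}
0\le q_S\le\ip{u}{v_S}^2\ \mbox{ for all }S,\qquad \ip{v_S}{v_T}=0\ \mbox{ whenever }S\cap T=\emptyset .
\end{equation}
The set $\Theta_n$ is compact and convex. For nonnegative weights $\mu$, the maximum of $\sum_S\mu(S)q_S$ over $\Theta_n$ is the {\em weighted Lov\'asz number} $\vartheta(\mathcal{G}_n,\mu)$, which is the value of a semidefinite program.

The tuples with entries in $\{0,1\}$ are well understood. By the theory of quantum secret sharing~\cite{CGL,Gottesman}, the members of a family of sets can all recover with certainty if and only if no two of them are disjoint. Random mixtures of such codes realize the stable set polytope of $\mathcal{G}_n$, which is, to our knowledge, the largest subset of $\cQ(n,K)$ known so far.

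Interest in general tuples comes from a conjecture of Hastings~\cite{Hastings}: a memoryless erasure channel with erasure probability at least $1/2$ cannot simulate a better erasure channel, however often it is used. The conjecture was recently proved by Ahmed and Smith~\cite{AS} and, independently, by Alhejji, Lordi, Baraskar, Shlosberg and Knill~\cite{ALBSK}; the optimal fidelity over such channels is studied in~\cite{CAS}. The closest work to ours is~\cite{ALBSK}, where $\cQ(n,K)$ is introduced and is determined for $n\le4$. It is also shown there that every code gives rise to vectors as in (\ref{theta}), so that $\cQ(n,K)\subseteq\Theta_n$. In particular, every $q\in\cQ(5,K)$ satisfies
\begin{equation}\label{pentagon}
q_{\{1,2\}}+q_{\{2,3\}}+q_{\{3,4\}}+q_{\{4,5\}}+q_{\{5,1\}}\le\sqrt5,
\end{equation}
whereas mixtures of secret sharing schemes reach only $2$. The following questions are left open in~\cite{ALBSK}.
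\begin{itemize}
\item[(Q1)] Are there constraints on recovery probabilities beyond no-cloning?
\item[(Q2)] Does some code saturate (\ref{pentagon})?
\item[(Q3)] Is $\cQ(n,K)$ closed?
\item[(Q4)] Does $\cQ(n,K)$ shrink as $K$ grows?
\end{itemize}

Our main result is that, for all $n$ and $K$,
$$
t\,\Theta_n\subseteq\cQ(n,K)\subseteq\Theta_n\qquad\mbox{for every }0\le t<1 .
$$
Up to boundary points, this determines $\cQ(n,K)$ and answers (Q1) and (Q4) in the negative. We further show that the answer to (Q2) is yes and that, for $n\ge5$, the answer to (Q3) is no. So the restriction $t<1$ cannot be removed. We do not give a criterion that decides every boundary point, and we do not know whether the realizability of a boundary point can depend on $K$.

It is known from the study of contextuality~\cite{KCBS,CSW} that the theta body of a graph describes the probabilities of quantum events that are exclusive along its edges. This does not produce a code. The event attached to $S$ has to be detected using the carriers in $S$ alone, although events attached to overlapping sets do not commute, and whenever it occurs an unknown state has to be present on those carriers. The rest of the paper deals with these two requirements as follows.

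In Section~\ref{key-section}, we turn a finite Markov random field into a code. By Lemma~\ref{field}, the recovery probability of $S$ is governed by the conditional variance of the variable at $S$ given all the others.

In Section~\ref{general-section}, we apply this lemma to a discretized Gaussian field whose precision matrix is close to the Gram matrix of the vectors $v_S$. This proves the main result, Theorem~\ref{main}. As corollaries, we obtain the optimal recovery probability for every distribution of erasure patterns, and an unbounded advantage over mixtures of secret sharing schemes.

In Section~\ref{cyclic-section}, we consider cyclic bursts that leave two adjacent carriers. Here the optimal Gram matrix is singular, and Gaussian fields only approach the bound. A different construction, based on Clifford algebras, attains it for every odd $n\ge5$ (Theorem~\ref{cyclic}).

In Section~\ref{boundary-section}, we give a one-parameter family of sharp inequalities on five carriers. Theorem~\ref{notclosed} shows that no code saturates such an inequality when the parameter is transcendental.

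\section{A Key Lemma on Markov Random Fields}\label{key-section}

All our codes are isometries $\ket{k}\mapsto\psi_k$, $1\le k\le K$, and all our decoders have the form below. An operator on some of the carriers is understood to act as the identity on the others.

\begin{lemma}\label{criterion}
Let $\psi_1,\dots,\psi_K\in H_{[n]}$ be orthonormal. Suppose that $M_1,\dots,M_K$ are linear maps from $H_S$ to a common finite-dimensional Hilbert space $H'$ such that, for some vector $\chi$,
$$
\sum_jM_j^\dagger M_j\le I\qquad\mbox{and}\qquad M_j\psi_k=\delta_{jk}\,\chi\quad\mbox{for all }j,k .
$$
Then $S$ recovers with probability $\|\chi\|^2$.
\end{lemma}

\begin{proof}
The map $M=\sum_j\ket{j}\otimes M_j$ is a contraction, and it sends $\sum_kc_k\psi_k$ to $(\sum_kc_k\ket{k})\otimes\chi$. Take $\mathcal{R}_S(X)=\tr_{H'}(MXM^\dagger)$.
\end{proof}

Let $Z=(Z_S)_{S\in\cV}$ be a random vector whose mass function $p$ is strictly positive on $\mathcal{Z}^{\cV}$ and zero elsewhere, where $\mathcal{Z}\subseteq\RR$ is finite. Write $Z_{-S}=(Z_T)_{T\ne S}$. We call $Z$ a {\em Markov field} if, for every $S$, the conditional law of $Z_S$ given $Z_{-S}$ depends only on those $Z_T$ with $T\cap S\neq\emptyset$. Let $\sigma_S\ge0$ be the random variable defined by
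$$
\sigma_S^2\triangleq\operatorname{Var}(Z_S\,|\,Z_{-S}).
$$

\begin{lemma}\label{field}
Let $Z$ be a Markov field, and let $F=\sum_Sa_SZ_S$ be a real linear combination with $\EE F=0$ and $\EE F^2>0$. Then, for every $\beta>0$, the tuple
\begin{equation}\label{fieldformula}
q_S=\frac{a_S^2\,\beta^2}{\EE F^2}\,P(\sigma_S\ge\beta)^K,\qquad S\in\cV,
\end{equation}
belongs to $\cQ(n,K)$.
\end{lemma}

\begin{proof}
By scaling, assume that $\EE F^2=1$. Each carrier consists of $K$ layers. In one layer, carrier $i$ has a register $\CC^{\mathcal{Z}}$ for each $S$ containing $i$. For $z\in\mathcal{Z}^{\cV}$, let
$$
\ket{z}=\bigotimes_{i=1}^n\ \bigotimes_{S\ni i}\ket{z_S},
$$
so that every carrier in $S$ holds a copy of $z_S$. The vectors
$$
\Omega=\sum_z\sqrt{p(z)}\,\ket{z},\qquad \Xi=\sum_zF(z)\sqrt{p(z)}\,\ket{z}
$$
are orthonormal. Let $\psi_k$ be the product vector with $\Xi$ in layer $k$ and $\Omega$ in all other layers.

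Fix $S$. In each layer, the carriers in $S$ hold {\em all} copies of $z_S$, and {\em at least one} copy of $z_T$ for every $T\ne S$ that meets $S$. Select one such copy for each $T$, and let $\nu$ denote the list of their values. The conditional law of $Z_S$ given $Z_{-S}$ is a function $p(\cdot|\nu)$ of this list; let $\bar z(\nu)$ be its mean and $\sigma(\nu)^2$ its variance. When $\sigma(\nu)\ge\beta$, the vectors
$$
\phi_\nu=\sum_{x\in\mathcal{Z}}\sqrt{p(x|\nu)}\,\ket{x}^{\otimes|S|},\qquad
\phi'_\nu=\sum_{x\in\mathcal{Z}}\frac{x-\bar z(\nu)}{\sigma(\nu)}\sqrt{p(x|\nu)}\,\ket{x}^{\otimes|S|}
$$
are orthonormal in the space of the copies of $z_S$. Define
$$
A_0=\sum_{\nu:\,\sigma(\nu)\ge\beta}\ket{\nu}\bra{\nu}\otimes\bra{\phi_\nu},\qquad
A_1=\sum_{\nu:\,\sigma(\nu)\ge\beta}\frac{\beta}{\sigma(\nu)}\,\ket{\nu}\bra{\nu}\otimes\bra{\phi'_\nu}.
$$
These maps act only on carriers in $S$, and $A_0^\dagger A_0+A_1^\dagger A_1\le I$. Let
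$$
\zeta=\sum_{z_{-S}:\,\sigma(\nu)\ge\beta}\sqrt{p(z_{-S})}\,\ket{z_{-S}},
$$
where $\ket{z_{-S}}$ is $\ket{z}$ with the copies of $z_S$ removed. Then $\|\zeta\|^2=P(\sigma_S\ge\beta)$. From $p(z)=p(z_{-S})p(z_S|\nu)$ we obtain $A_0\Omega=\zeta$, $A_1\Omega=0$ and
$$
A_1\Xi=\sum_{z_{-S}:\,\sigma(\nu)\ge\beta}\frac{\beta\operatorname{Cov}(Z_S,F\,|\,Z_{-S}=z_{-S})}{\sigma(\nu)^2}\sqrt{p(z_{-S})}\,\ket{z_{-S}}
\stackrel{(a)}{=}a_S\beta\,\zeta,
$$
where $(a)$ holds because $F-a_SZ_S$ is a function of $Z_{-S}$.

Let $M_j$ apply $A_1$ to layer $j$ and $A_0$ to the other layers. Then
$$
\sum_jM_j^\dagger M_j\le(A_0^\dagger A_0+A_1^\dagger A_1)^{\otimes K}\le I,
\qquad M_j\psi_k=\delta_{jk}\,a_S\beta\,\zeta^{\otimes K},
$$
and Lemma~\ref{criterion} gives (\ref{fieldformula}).
\end{proof}

\begin{remark}
The vector $\Omega$ is the usual coherent version of a Gibbs measure; see, e.g.,~\cite{VWPC}. Gaussian states have been used for secret sharing in~\cite{TS,HNSS}, where recovery becomes perfect in the limit of infinite squeezing. In Lemma~\ref{field} recovery is perfect for every field. Replacing a Gaussian field by a finite one will therefore cost some success probability, but no fidelity.
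\end{remark}

\section{General Erasure Patterns}\label{general-section}

We first record the no-cloning constraint of~\cite{ALBSK} in the form that we need here and in Section~\ref{boundary-section}. A proof is included in Appendix~\ref{appA}.

\begin{lemma}[\cite{ALBSK}]\label{nocloning}
Let $q\in\cQ(n,K)$ be realized on $H_{[n]}$. Then there are a finite-dimensional space $H_0$, a unit vector $\psi\in H_0\otimes H_{[n]}$, and orthogonal projections $P_S$ on $H_S$, such that $q_S\le\|P_S\psi\|^2$ for all $S$, and $P_SP_T\psi=0$ whenever $S\cap T=\emptyset$.
\end{lemma}

\begin{theorem}\label{main}
For all $n\ge1$, $K\ge2$ and $0\le t<1$,
$$
t\,\Theta_n\subseteq\cQ(n,K)\subseteq\Theta_n .
$$
In particular, $\cQ(n,K)$ has the same closure and the same interior as $\Theta_n$.
\end{theorem}

\begin{proof}
For the outer bound, apply Lemma~\ref{nocloning}, and use the real part of the inner product. Take $u=\psi$ and $v_S=P_S\psi/\|P_S\psi\|$; if $P_S\psi=0$, let $v_S$ be a new direction orthogonal to all the other vectors. Then $\ip{u}{v_S}^2=\|P_S\psi\|^2$, and (\ref{theta}) holds.

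For the inner bound, let $u,v_S$ be as in (\ref{theta}) and put $a_S=\ip{u}{v_S}$. It suffices to realize a tuple with $q_S\ge ta_S^2$ for all $S$, and we may assume that the vector $a=(a_S)$ is nonzero. Choose $\eps>0$ with $\beta^2\triangleq1/(1+2\eps)>t$, and define
$$
G_{ST}=\ip{v_S}{v_T}+\eps\,\delta_{ST}.
$$
Then $G\ge\eps I$. For $z=G^{-1}a$ we have
$$
(a^{\top}z)^2=\Big\langle u,\sum_Sz_Sv_S\Big\rangle^2\le\Big\|\sum_Sz_Sv_S\Big\|^2\le z^{\top}Gz=a^{\top}z,
$$
and hence
\begin{equation}\label{variance}
0<a^{\top}G^{-1}a\le1 .
\end{equation}

For $N\ge1$, let $\mathcal{Z}_N=\{k/N:k\in\ZZ,\ |k|\le N^2\}$, and let $Z$ have mass function proportional to $\exp(-z^{\top}Gz/2)$ on $\mathcal{Z}_N^{\cV}$. Given $Z_{-S}$, the law of $Z_S$ is proportional to
\begin{equation}\label{conditional}
\exp\Big(-\frac{1+\eps}{2}x^2-h_Sx\Big),\quad x\in\mathcal{Z}_N,\qquad\mbox{where } h_S=\sum_{T\ne S}G_{ST}Z_T .
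\end{equation}
Since $G_{ST}=0$ for disjoint $S$ and $T$, the vector $Z$ is a Markov field. By symmetry, $F=\sum_Sa_SZ_S$ has mean zero.

Now let $N\to\infty$. The sums that define expectations with respect to $Z$ are Riemann sums of Gaussian integrals. By dominated convergence, $Z$ converges in law, together with its second moments, to the centered Gaussian vector with covariance $G^{-1}$. Thus $\EE F^2\to a^{\top}G^{-1}a$, and the laws of $h_S$ are tight. Likewise, along any convergent sequence of values of $h_S$, the variance of (\ref{conditional}) tends to $1/(1+\eps)$. This convergence is therefore uniform for $h_S$ in bounded sets. As $1/(1+\eps)>\beta^2$, we get $P(\sigma_S\ge\beta)\to1$.

By (\ref{variance}), the probabilities (\ref{fieldformula}) converge to $a_S^2\beta^2/(a^{\top}G^{-1}a)\ge\beta^2a_S^2$. So for large $N$ they are all at least $ta_S^2$, which proves the inner bound. The last assertion follows because $\Theta_n$ is closed and each of its interior points lies in $t\Theta_n$ for some $t<1$.
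\end{proof}

Suppose now that the set of unerased carriers is drawn from a distribution $\mu$, independently of the encoded state. No symmetry of $\mu$, and no independence between carriers, is assumed. The optimal recovery probability is
$$
P(\mu,K)\triangleq\sup_{q\in\cQ(n,K)}\sum_{S\in\cV}\mu(S)q_S ,
$$
and Theorem~\ref{main} evaluates it at once.

\begin{corollary}\label{weighted}
For every $\mu$ and every $K\ge2$, we have $P(\mu,K)=\vartheta(\mathcal{G}_n,\mu)$.
\end{corollary}

Call a code with its decoders {\em deterministic} if every $q_S$ is $0$ or $1$. Such codes can be far from optimal.

\begin{corollary}
For every $\delta>0$ there are $n$ and $\mu$ such that $P(\mu,K)\ge1/2-\delta$ for all $K$, while every mixture of deterministic codes recovers with probability at most $\delta$.
\end{corollary}

\begin{proof}
We use the graphs with which Kleinberg and Goemans~\cite{KG} separated the Lov\'asz number from the independence number. Fix an integer $r\ge3$ with $p\triangleq(r-2)/(2r-2)\ge1/2-\delta$. For $m$ a multiple of $2r$, join $x,y\in\{\pm1\}^m$ if their Hamming distance is the even number $(1-1/r)m$. By the forbidden distance theorem of Frankl and R\"odl~\cite{FR}, there is $c=c(r)>0$ such that, for large $m$, every independent set has at most $(2-c)^m$ elements.

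Introduce a carrier for every singleton $\{x\}$ and every nonadjacent pair $\{x,y\}$, and let $S_x$ be the set of carriers containing $x$. Then $S_x\cap S_y=\emptyset$ exactly when $x$ and $y$ are adjacent. Let $\mu$ be uniform on the sets $S_x$. By Lemma~\ref{nocloning}, a deterministic code succeeds only on an independent set, so with probability at most $(1-c/2)^m\le\delta$ for large $m$. On the other hand, the unit vectors $v_x=(\sqrt p,\sqrt{(1-p)/m}\;x)$ are orthogonal for adjacent vertices. Assign new orthogonal directions to all other sets and take $u=(1,0,\dots,0)$. This gives $\vartheta(\mathcal{G}_n,\mu)\ge p$.
\end{proof}

\section{Cyclic Burst Erasures}\label{cyclic-section}

In this section, $n\ge5$ is odd, and $S_i=\{i,i+1\}$ with carriers numbered modulo $n$. Thus $S_i$ is what remains after a cyclic burst of $n-2$ erasures. The disjointness graph of these sets is the complement of the $n$-cycle, whose Lov\'asz number is $1+1/\cos(\pi/n)$~\cite{Lovasz}. We show that this bound on $\sum_iq_{S_i}$ is attained.

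\begin{theorem}\label{cyclic}
For every odd $n\ge5$ and every $K\ge2$, there is a code with finite-dimensional carriers for which
$$
q_{S_i}=\frac1n\Big(1+\frac{1}{\cos(\pi/n)}\Big),\qquad i=1,\dots,n .
$$
In particular, for $n=5$ we have $q_{S_i}=1/\sqrt5$, and equality holds in (\ref{pentagon}).
\end{theorem}

Throughout the section, we write
$$
\eta=\frac{\pi}{2n},\qquad\kappa=\frac{1}{2\cos2\eta},\qquad\lambda=2\kappa-1>0 .
$$
On the real sequences $(x_i)_{i\in\ZZ}$ with $x_{i+n}=-x_i$, the symmetric operator $x_i\mapsto x_i-\kappa(x_{i-1}+x_{i+1})$ has eigenvalues $1-2\kappa\cos((2k-1)\pi/n)$, $1\le k\le n$. Two of them vanish and the rest are positive. Hence there are unit vectors $v_i$, $i\in\ZZ$, spanning $\RR^{n-2}$, such that
$$
v_{i+n}=-v_i,\qquad\ip{v_i}{v_{i+1}}=-\kappa,\qquad\ip{v_i}{v_j}=0\ \mbox{ if }S_i\cap S_j=\emptyset .
$$
Since $n$ is odd, $x_i=(-1)^i$ is an eigenvector, with eigenvalue $1+2\kappa$. So the unit vector $u$ in the direction of $\sum_{i=1}^n(-1)^iv_i$ satisfies
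\begin{equation}\label{handle}
\ip{u}{v_i}^2=(1+2\kappa)/n .
\end{equation}

The code will store the state in the internal degree of freedom of one fermion in the mode $u$, and will give $S_i$ access to the mode $v_i$. Sections~\ref{sub1} and~\ref{sub2} express the Clifford generators of the modes $v_i$ through matrices whose entries are zero or fourth roots of unity. Section~\ref{sub3} makes these matrices local.

\subsection{A Family of Orthogonal Maps}\label{sub1}

For $0\le a\le n+1$, let $y_a=\cos((2a-1)\eta)$. Then $y_0=y_1>y_2>\dots>y_n=y_{n+1}$, and $y_1,\dots,y_n$ are the zeros of the Chebyshev polynomial $T_n$. We refer to $1,\dots,n$ as {\em labels}. Let $e_2,\dots,e_{n-1}$ be an orthonormal basis of $\RR^{n-2}$, let $e_1=e_n=0$, and put
$$
\beta_a=\sqrt{\lambda(\cos^2\eta-y_a^2)},
$$
so that $\beta_1=\beta_n=0$.

An {\em arrangement} is a vector $p\in\ZZ^n$ whose entries are distinct modulo $n$. Two arrangements that differ by a multiple of $(2n,\dots,2n)$ are identified. For $i\in\ZZ$, let $\ell(i)$ be the label $a$ with $p_a\equiv i\pmod n$, and define
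$$
g_i=(-1)^{(i-p_{\ell(i)})/n}\beta_{\ell(i)}e_{\ell(i)},\qquad
d_i(p)=\frac{g_i-g_{i+1}}{y_{\ell(i)}-y_{\ell(i+1)}} .
$$
The {\em move} $s_i$ increases $p_{\ell(i)}$ by one and decreases $p_{\ell(i+1)}$ by one. It is an involution. It exchanges $(\ell(i),g_i)$ with $(\ell(i+1),g_{i+1})$, and leaves these data unchanged at positions not congruent to $i$ or $i+1$. Hence $d_i(s_ip)=d_i(p)$. If $S_i\cap S_j=\emptyset$, then also $d_i(s_jp)=d_i(p)$ and $s_is_j=s_js_i$.

With $a=\ell(i)$ and $b=\ell(i+1)$, we have $\|d_i(p)\|^2=(\beta_a^2+\beta_b^2)/(y_a-y_b)^2$, and so
\begin{equation}\label{omega}
1-\|d_i(p)\|^2=\frac{y_a^2+y_b^2-2y_ay_b\cos2\eta-\sin^22\eta}{(y_a-y_b)^2\cos2\eta}
=\frac{(y_b-y_{a-1})(y_b-y_{a+1})}{(y_a-y_b)^2\cos2\eta}.
\end{equation}
This is zero if $|a-b|=1$ and positive if $|a-b|\ge2$. Denote its square root by $\omega_i(p)$, and call $s_i$ {\em allowed} at $p$ if $\omega_i(p)>0$.

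Let $\cP$ be the set of arrangements reachable from $p^0=(1,2,\dots,n)$ by allowed moves. An allowed move changes each difference $p_{a+1}-p_a$ by at most one, and such a difference is never a multiple of $n$. So $0<p_{a+1}-p_a<n$ on $\cP$, and $\cP$ is finite.

For $0<\theta<2\eta$, put $z_\pm=\cos(\theta\pm\eta)$ and $\rho_a=(y_a-z_+)/(y_a-z_-)$. Since $T_n(z_\pm)=\mp\sin n\theta\ne0$, each $\rho_a$ is finite and nonzero, and $\rho_1\cdots\rho_n=-1$. For any arrangement $p$, define
$$
f_i=\prod_{a=1}^n\rho_a^{\lfloor(i-p_a)/n\rfloor},\qquad
h_i=\frac{f_{i-1}}{y_{\ell(i)}-z_-}=\frac{f_i}{y_{\ell(i)}-z_+},
$$
and
$$
F_p(\theta)=\sum_{i=1}^nf_iv_i,\qquad G_p(\theta)=\sum_{i=1}^nh_ig_i .
$$
Each of $f_i,h_i,v_i,g_i$ changes sign under $i\mapsto i+n$, so these sums may be taken over any $n$ consecutive integers.

\begin{lemma}\label{waves}
For every arrangement $p$, the following hold.
\begin{itemize}
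\item[a)] $\ip{F_p(\theta)}{F_p(\theta')}=\ip{G_p(\theta)}{G_p(\theta')}$ for all $\theta,\theta'\in(0,2\eta)$.
\item[b)] For each $i$ there is a nowhere vanishing function $\tau(\theta)$ such that
$$
F_{s_ip}=F_p+\tau v_i,\qquad G_{s_ip}=G_p+\tau d_i(p).
$$
\item[c)] The vectors $F_{p^0}(\theta)$ span $\RR^{n-2}$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Use primes for quantities evaluated at $\theta'$. The difference of the two sides is $\sum_{i=1}^nL_i$, where
$$
L_i=\tfrac12(f_{i-1}f'_{i-1}+f_if'_i)-\kappa(f_{i-1}f'_i+f_if'_{i-1})-h_ih'_i\beta_{\ell(i)}^2 .
$$
Write $y=y_{\ell(i)}$, $c=\cos\theta\cos\eta$ and $s=\sin\theta\sin\eta$. Then $f_{i-1}=h_i(y-c-s)$ and $f_i=h_i(y-c+s)$. Put $\Sigma=(\theta+\theta')/2$ and $\Delta=(\theta-\theta')/2$. Using $2\kappa=1+\lambda$ and $2+\lambda=\lambda\cot^2\eta$, we find
\begin{align*}
\frac{L_i}{h_ih'_i}&=-\lambda(y-c)(y-c')+(2+\lambda)ss'-\lambda(\cos^2\eta-y^2)\\
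&=\lambda\cos\eta\,\big[y(\cos\theta+\cos\theta')-\cos\eta\,(1+\cos(\theta+\theta'))\big]\\
&=2\lambda\cos\eta\cos\Sigma\,(y\cos\Delta-\cos\eta\cos\Sigma).
\end{align*}
On the other hand,
$$
\frac{f_if'_i-f_{i-1}f'_{i-1}}{h_ih'_i}=2s(y-c')+2s'(y-c)=4\sin\eta\sin\Sigma\,(y\cos\Delta-\cos\eta\cos\Sigma).
$$
Thus $L_i=\frac{\lambda}{2}\cot\eta\cot\Sigma\,(f_if'_i-f_{i-1}f'_{i-1})$. The sum telescopes to zero, since $f_nf'_n=f_0f'_0$.

b) Let $a=\ell(i)$, $b=\ell(i+1)$ and $\phi=f_{i-1}/((y_a-z_-)(y_b-z_-))$. The move changes $f_j$ only for $j\equiv i$, and $h_jg_j$ only for $j\equiv i,i+1$. Before the move,
$$
f_i=\phi(y_a-z_+)(y_b-z_-),\qquad h_ig_i+h_{i+1}g_{i+1}=\phi\big[(y_b-z_-)g_i+(y_a-z_+)g_{i+1}\big].
$$
The values after the move are obtained by exchanging $y_a$ with $y_b$ and $g_i$ with $g_{i+1}$. Subtracting gives the claim, with $\tau=\phi(y_a-y_b)(z_--z_+)\neq0$.

c) For $p=p^0$, multiplying $F_p(\theta)$ by $\prod_a(y_a-z_+)$ gives
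$$
\sum_{i=1}^n\ \prod_{a\le i}(y_a-z_+)\prod_{a>i}(y_a-z_-)\ v_i .
$$
This is analytic on $\RR$, so its value at any real $\theta$ lies in the span in question. At $\theta=2k\eta$, $1\le k\le n-1$, we have $z_+=y_{k+1}$ and $z_-=y_k$, and exactly one coefficient, that of $v_k$, is nonzero. So the span contains $v_1,\dots,v_{n-1}$. It then contains $v_n$ as well, because $f_n\ne0$.
\end{proof}

For a nonzero vector $m$, let $R_m$ denote the reflection in the hyperplane orthogonal to $m$.

\begin{lemma}\label{frames}
There are orthogonal maps $O_p$ of $\RR^{n-2}$ and numbers $w_p>0$, $p\in\cP$, with the following properties. Let $m_i(p)=O_pv_i-d_i(p)$.
\begin{itemize}
\item[a)] If $s_i$ is not allowed at $p$, then $m_i(p)=0$.
\item[b)] If $s_i$ is allowed at $p$, then $m=m_i(p)$ is nonzero, $m_i(s_ip)$ is a negative multiple of $m$, and
$$
O_{s_ip}=R_mO_p,\qquad \omega_i(p)\,w_{s_ip}=\|m\|\,w_p .
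$$
\end{itemize}
\end{lemma}

\begin{proof}
By parts a) and c) of Lemma~\ref{waves}, we can fix $\theta_1,\dots,\theta_{n-2}$ so that
$$
w_p\triangleq\big|\det\big(G_p(\theta_1),\dots,G_p(\theta_{n-2})\big)\big|^{1/2}
$$
is positive for $p=p^0$. Whenever $w_p>0$, part a) of that lemma shows that there is a unique orthogonal map $O_p$ with $O_pF_p(\theta)=G_p(\theta)$ for all $\theta$.

Suppose that $w_p>0$, and abbreviate $d=d_i(p)$, $m=m_i(p)$ and $\omega=\omega_i(p)$. Lemma~\ref{waves} gives $\|F_p+\tau v_i\|=\|G_p+\tau d\|$ and $\|F_p\|=\|G_p\|$. Since $\ip{F_p}{v_i}=\ip{G_p}{m+d}$ and $\tau\neq0$, it follows that
\begin{equation}\label{tau}
2\ip{G_p}{m}+\tau\omega^2=0 .
\end{equation}
Also, $\|m+d\|=1$ means that
\begin{equation}\label{chord}
\|m\|^2+2\ip{d}{m}=\omega^2 .
\end{equation}
If $\omega=0$, then (\ref{tau}) forces $m=0$, as the vectors $G_p(\theta)$ span.

If $\omega>0$, then (\ref{tau}) shows that $m\ne0$ and $G_{s_ip}=(I-2\omega^{-2}dm^{\top})G_p$. By (\ref{chord}), this matrix has determinant $1-2\ip{d}{m}/\omega^2=\|m\|^2/\omega^2$. This proves the formula for $w_{s_ip}$, and by induction $w_p>0$ on all of $\cP$. Next, (\ref{tau}) and (\ref{chord}) give $\ip{G_p+\tau(m+d)}{m}=\tau\|m\|^2/2$, whence
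$$
R_mO_pF_{s_ip}=R_m\big(G_p+\tau(m+d)\big)=G_p+\tau d=G_{s_ip}.
$$
By uniqueness, $O_{s_ip}=R_mO_p$. Finally, $m_i(s_ip)=R_m(m+d)-d=-\omega^2m/\|m\|^2$ by (\ref{chord}).
\end{proof}

\subsection{Clifford Generators}\label{sub2}

Let $\gamma(e_2),\dots,\gamma(e_{n-1})$ be pairwise anticommuting tensor products of Pauli matrices, acting on a space $\mathbb{S}$, and extend $\gamma$ linearly. Then $\gamma(x)\gamma(x')+\gamma(x')\gamma(x)=2\ip{x}{x'}I$. We use the standard double cover of the orthogonal group: if $O=R_{x_1}\cdots R_{x_k}$ with unit vectors $x_j$, then the unitary $U=\gamma(x_1)\cdots\gamma(x_k)$ is determined by $O$ up to sign, and
\begin{equation}\label{pin}
U\gamma(x)=\det(O)\,\gamma(Ox)\,U .
\end{equation}

Call a matrix {\em elementary} if it is Hermitian, each of its rows has at most one nonzero entry, and every nonzero entry is a fourth root of unity.

\begin{lemma}\label{clifford}
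There are an isometry $W:\mathbb{S}\to\CC^{\cP}\otimes\mathbb{S}$, finite sets $\cB_1,\dots,\cB_n$ of elementary matrices on $\CC^{\cP}\otimes\mathbb{S}$, and real linear combinations $t_i$ of the members of $\cB_i$, such that
\begin{itemize}
\item[a)] $t_iW=W\gamma(v_i)$;
\item[b)] if $S_i\cap S_j=\emptyset$, then every member of $\cB_i$ anticommutes with every member of $\cB_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Rescale the $w_p$ so that $\sum_pw_p^2=1$. Choose $U_p$ over $O_p$ as in (\ref{pin}), and put
$$
\delta_p=\det O_p,\qquad W_p=w_pU_p,\qquad W=\sum_{p\in\cP}\ket{p}\otimes W_p .
$$
If $s_i$ is allowed at $p$, then Lemma~\ref{frames} gives a sign $\eps_i(p)$ such that
$$
\gamma(m_i(p))\,U_p=\eps_i(p)\,\|m_i(p)\|\,U_{s_ip}.
$$
As $m_i(s_ip)$ is a negative multiple of $m_i(p)$, we have $\eps_i(s_ip)=-\eps_i(p)$. We also have $\delta_{s_ip}=-\delta_p$. By (\ref{pin}) and Lemma~\ref{frames},
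\begin{equation}\label{intertwine}
W_p\gamma(v_i)=\delta_p\,\gamma(d_i(p))\,W_p+\delta_p\,\eps_i(p)\,\omega_i(p)\,W_{s_ip},
\end{equation}
where the last term is absent if $s_i$ is not allowed at $p$.

Partition $\cP$ into {\em $i$-classes} according to the set of labels $\{\ell(i),\ell(i+1)\}$ and the vector $d_i(p)$. The function $\omega_i$ has a constant value $\omega_C$ on an $i$-class $C$. Moreover, $C$ is preserved by allowed moves $s_i$, and by allowed moves $s_j$ with $S_i\cap S_j=\emptyset$. Let $\cB_i$ consist of the matrices
$$
X_{C,a}=\sum_{p\in C}\delta_p\ket{p}\bra{p}\otimes\gamma(e_a),\qquad
Y_C=\sum_{p\in C}\delta_p\,\eps_i(p)\ket{p}\bra{s_ip}\otimes I,
$$
where $C$ runs over the $i$-classes, $a$ runs over the two labels of $C$, and $Y_C$ is included only if $\omega_C>0$. These matrices are elementary, because $\delta_p\eps_i(p)$ is invariant under $s_i$. On $C$, the vector $d_i(p)$ is a fixed real combination of the two vectors $e_a$. Hence (\ref{intertwine}) proves a), with $t_i$ equal to $\sum_C\omega_CY_C$ plus a real combination of the $X_{C,a}$.

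For b), let $S_i\cap S_j=\emptyset$, let $C$ be an $i$-class, and let $C'$ be a $j$-class. If $C\cap C'=\emptyset$, both products of $X_{C,a}$ and $X_{C',b}$ vanish. Otherwise $a\ne b$, and the two matrices anticommute because $\gamma(e_a)$ and $\gamma(e_b)$ do. The matrices $X_{C,a}$ and $Y_{C'}$ anticommute because $s_j$ preserves membership in $C$ and reverses $\delta_p$. The same holds with $i$ and $j$ exchanged. Finally,
$$
Y_CY_{C'}+Y_{C'}Y_C=\sum_{p\in C\cap C'}c(p)\ket{p}\bra{s_is_jp}\otimes I
$$
for some scalars $c(p)$. By the cases already treated and by a),
$$
\sum_{C,C'}\omega_C\omega_{C'}(Y_CY_{C'}+Y_{C'}Y_C)W=(t_it_j+t_jt_i)W=2\ip{v_i}{v_j}W=0 .
$$
For $p\in C\cap C'$, the block of the left side at $p$ is $\omega_C\omega_{C'}c(p)W_{s_is_jp}$. Every block of $W$ is nonzero, so $c(p)=0$.
\end{proof}

\begin{remark}
The shape of $t_i$, a divided difference of Clifford generators plus a signed transposition, is borrowed from the seminormal forms of Nazarov~\cite{Nazarov} and Jones and Nazarov~\cite{JN} for projective representations of the symmetric group and their $q$-analogues. The angle $\eta$ corresponds to the root of unity at which these $q$-analogues occur in the work of Edie-Michell and Snyder~\cite{ES}. No result of these papers is needed in our proof.
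\end{remark}

\subsection{The Code}\label{sub3}

The next lemma, proved in Appendix~\ref{appB}, converts commutation into locality when the group involved is finite.

\begin{lemma}\label{finite}
Let $U_1,\dots,U_r$ be unitaries on a finite-dimensional space $H$ that generate a finite group, and let $A_1,\dots,A_r\in\cV$. Assume that $U_k$ and $U_l$ commute whenever $A_k\cap A_l=\emptyset$. Then there are finite-dimensional carriers, an isometry $V:H\to H_{[n]}$, and unitaries $\tilde U_k$ on $H_{A_k}$ such that $\tilde U_kV=VU_k$ for all $k$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{cyclic}]
Let $\Gamma_1,\dots,\Gamma_{2K}$ be pairwise anticommuting tensor products of Pauli matrices on $\CC^{2^K}$, and let
$$
L=\mathbb{S}^{\otimes2K}\otimes\CC^{2^K},\qquad H=(\CC^{\cP}\otimes\mathbb{S})^{\otimes2K}\otimes\CC^{2^K}.
$$
On either space, write $X^{[l]}$ for the operator that acts as $X$ on the $l$-th of the first $2K$ factors and as $\Gamma_l$ on the last factor. Let $X\in\cB_i$ and $X'\in\cB_j$ with $S_i\cap S_j=\emptyset$. Then $X^{[l]}$ and $X'^{[l']}$ anticommute: by Lemma~\ref{clifford} if $l=l'$, and because of the last factor if $l\ne l'$.

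Attach to the set $S_i$ all the elementary matrices
$$
B=\sqrt{-1}\,X^{[l]}X'^{[l']},\qquad X,X'\in\cB_i,\quad l\ne l' .
$$
Matrices attached to disjoint sets commute. Each $B^2$ is a diagonal projection, so $I-B^2\pm B$ are Hermitian unitaries. They are monomial matrices whose nonzero entries are fourth roots of unity, so together they generate a finite group. Apply Lemma~\ref{finite} to them. Note that $\tilde U_kV=VU_k$ implies $\tilde U_k^\dagger V=VU_k^\dagger$. Taking differences and Hermitian parts, we obtain for each $B$ attached to $S_i$ a Hermitian operator $\tilde B$ on $H_{S_i}$ with $\tilde BV=VB$.

Let $J=V(W^{\otimes2K}\otimes I)$, an isometry from $L$ to $H_{[n]}$, and write $\gamma_l(x)=\gamma(x)^{[l]}$. For $l\neq l'$, the operator $\sqrt{-1}\,t_i^{[l]}t_i^{[l']}$ is a real combination of matrices attached to $S_i$. So by Lemma~\ref{clifford} there are Hermitian operators $T_{i,l,l'}$ on $H_{S_i}$ with
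\begin{equation}\label{local}
T_{i,l,l'}\,J=J\,\sqrt{-1}\,\gamma_l(v_i)\gamma_{l'}(v_i).
\end{equation}

For $1\le j\le K$, put $c_j(x)=\frac12(\gamma_{2j-1}(x)+\sqrt{-1}\,\gamma_{2j}(x))$. These operators satisfy the canonical anticommutation relations
$$
\{c_j(x),c_k(x')\}=0,\qquad\{c_j(x),c_k(x')^\dagger\}=\delta_{jk}\ip{x}{x'}I,
$$
so they annihilate a common unit vector $\Omega\in L$. The map $\ket{k}\otimes x\mapsto c_k(x)^\dagger\Omega$, extended linearly, identifies $\CC^K\otimes\CC^{n-2}$ isometrically with a subspace of $L$. The operator $c_j(v_i)^\dagger c_k(v_i)$ preserves this subspace and acts on it as $\ket{j}\bra{k}\otimes\ket{v_i}\bra{v_i}$. It is a linear combination of $I$ and the products in (\ref{local}).

Restrict $J$ to this subspace, and define the code by $\psi_k=J(\ket{k}\otimes u)$. Fix $i$. By the above, there are operators $N_1,\dots,N_K$ on $H_{S_i}$ with
$$
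N_jJ=J\big(\ket{1}\bra{j}\otimes\ket{v_i}\bra{v_i}\big),\qquad
N_j^\dagger J=J\big(\ket{j}\bra{1}\otimes\ket{v_i}\bra{v_i}\big).
$$
The operator $Q=\sum_jN_j^\dagger N_j$ satisfies $QJ=J(I\otimes\ket{v_i}\bra{v_i})$. With $\varphi(x)=\max(1,x)^{-1/2}$, we therefore have $\varphi(Q)J=J$. The operators $M_j=N_j\varphi(Q)$ act on $H_{S_i}$ and satisfy
$$
\sum_jM_j^\dagger M_j=Q\varphi(Q)^2\le I,\qquad M_j\psi_k=\delta_{jk}\ip{v_i}{u}\,J(\ket{1}\otimes v_i).
$$
The theorem now follows from Lemma~\ref{criterion} and (\ref{handle}).
\end{proof}

\section{Unattainable Boundary Points}\label{boundary-section}

In view of Theorem~\ref{cyclic}, one might expect all of $\Theta_n$ to be realizable. We show that this already fails for the pentagon with unequal weights. For $k\in\ZZ/5\ZZ$, let $A_k=\{2k,2k+1\}$, with elements reduced modulo $5$ into $\{1,\dots,5\}$. Then $A_k\cap A_{k+1}=\emptyset$. We abbreviate $q_k=q_{A_k}$.

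\begin{theorem}\label{notclosed}
Let $n\ge5$, $K\ge2$ and $s>0$. Every $q\in\cQ(n,K)$ satisfies
\begin{equation}\label{family}
\frac{(1+2s)^2}{3}\,q_0+(1+s)^2(q_1+q_{-1})+\frac{(2+s)^2}{2}\,(q_2+q_{-2})\le2(1+s)^2+1,
\end{equation}
and the right side is the supremum of the left side over $\cQ(n,K)$. If $s$ is transcendental, no code attains this supremum. In particular, $\cQ(n,K)$ is not closed.
\end{theorem}

\begin{proof}
We first prove (\ref{family}). Take $\psi$ and $P_k=P_{A_k}$ from Lemma~\ref{nocloning}, and let $x_k=P_k\psi$. Then
$$
\ip{\psi}{x_k}=\|x_k\|^2\ge q_k,\qquad\ip{x_k}{x_{k+1}}=0 .
$$
Put $a=1+s$, $b=(2+s)/2$, $c=(1+2s)/3$, and
$$
r_\pm=a(x_{\pm1}-\psi)+bx_{\pm2}+cx_0,\qquad r_0=b(x_2+x_{-2})-cx_0-\psi .
$$
In the sum of the squared norms the terms $\ip{x_0}{x_{\pm2}}$ cancel, leaving
\begin{align*}
\|r_+\|^2+\|r_-\|^2+\|r_0\|^2={}&2a^2+1-3c^2\|x_0\|^2-a^2(\|x_1\|^2+\|x_{-1}\|^2)\\
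&-2b^2(\|x_2\|^2+\|x_{-2}\|^2).
\end{align*}
This proves (\ref{family}), and shows that equality forces $r_+=r_-=r_0=0$.

For sharpness, let $v_0,v_1,v_2,v_{-2},v_{-1}$ and $u$ be the unit vectors in the directions
$$
(\sqrt s,\sqrt s,-1),\quad(0,1,\sqrt s),\quad(1,0,0),\quad(0,1,0),\quad(1,0,\sqrt s)\quad\mbox{and}\quad(2,2,\sqrt s),
$$
respectively, and assign new orthogonal directions to all other sets. We obtain a point of $\Theta_n$ with
$$
q_0=\frac{9s}{(1+2s)(8+s)},\qquad q_{\pm1}=\frac{(2+s)^2}{(1+s)(8+s)},\qquad q_{\pm2}=\frac{4}{8+s}.
$$
At this point both sides of (\ref{family}) equal $(2s^3+20s^2+35s+24)/(8+s)$. By Theorem~\ref{main}, the bound is the supremum.

Now let $s$ be transcendental, and suppose that a code attains equality. Taking inner products of $r_\pm=0$ with $x_0$ and with $x_{\pm2}$ gives
$$
\ip{x_0}{x_{\pm2}}=\tfrac23\|x_0\|^2,\qquad c\,\ip{x_{\pm2}}{x_0}=\tfrac s2\|x_{\pm2}\|^2 .
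$$
Thus $x_0,x_2,x_{-2}$ are all zero or all nonzero, and $r_0=0$ excludes the first case. The squared cosine of the angle between $x_0$ and either of the orthogonal vectors $x_{\pm2}$ is $s/(1+2s)<1/2$. Hence these three vectors are linearly independent. Set $y_0=(2+s)cx_0$, $y_{\pm1}=ax_{\pm1}$ and $y_{\pm2}=bx_{\pm2}$. The equations $r_\pm-ar_0=0$ become
\begin{equation}\label{relations}
y_1=sy_2+(1+s)y_{-2}-y_0,\qquad y_{-1}=(1+s)y_2+sy_{-2}-y_0 .
\end{equation}
So the five vectors $y_k$ span a three-dimensional space $Y$, and any two of them are linearly independent. In particular, the only vectors of $Y$ orthogonal to both $y_{k-1}$ and $y_{k+1}$ are the multiples of $y_k$.

Since $s$ is transcendental, the derivation $d/ds$ of $\mathbb{Q}(s)$ extends to a derivation $D$ of the field $\CC$~\cite[Ch.~VIII, \S5]{Lang}. That is, $D$ is additive, $D(\alpha\beta)=\alpha D\beta+\beta D\alpha$, and $Ds=1$. Fix an orthonormal product basis of $H_0\otimes H_1\otimes\cdots\otimes H_n$, and apply $D$ entrywise to vectors and matrices. All dimensions are finite, so the Leibniz rule holds for matrix products. Moreover, $DP_k$ acts only on $H_{A_k}$, and hence commutes with $P_l$ for $l=k\pm1$. For such $l$ we have $P_ky_l=P_ly_k=0$, while $P_ky_k=y_k$ and $P_ly_l=y_l$. Therefore
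$$
\ip{y_l}{Dy_k}=\ip{P_ly_l}{(DP_k)y_k}+\ip{y_l}{P_kDy_k}=\ip{y_l}{(DP_k)P_ly_k}+\ip{P_ky_l}{Dy_k}=0 .
$$
It follows that the orthogonal projection of $Dy_k$ onto $Y$ is $\lambda_ky_k$ for some scalar $\lambda_k$.

Apply $D$ to (\ref{relations}) and project onto $Y$:
\begin{align*}
\lambda_1y_1&=(1+s\lambda_2)y_2+(1+(1+s)\lambda_{-2})y_{-2}-\lambda_0y_0,\\
\lambda_{-1}y_{-1}&=(1+(1+s)\lambda_2)y_2+(1+s\lambda_{-2})y_{-2}-\lambda_0y_0 .
\end{align*}
Comparing the coefficients of $y_0$ with those in (\ref{relations}) gives $\lambda_1=\lambda_{-1}=\lambda_0$. The coefficients of $y_2$ then give both $\lambda_0-\lambda_2=1/s$ and $\lambda_0-\lambda_2=1/(1+s)$, a contradiction.
\end{proof}

\begin{remark}
For $n\le4$ the set $\cQ(n,K)$ is a polytope~\cite{ALBSK}. Hence $\cQ(n,K)$ is closed if and only if $n\le4$.

An algebraicity obstruction of a similar kind was found by Folkertsma, Grinko, Muuss and Speelman~\cite{FGMS} for a different task: a controlled-phase gate has an exact finite-dimensional protocol for non-local quantum computation only if its phase factor is algebraic. Theorems~\ref{cyclic} and~\ref{notclosed} suggest that a description of all realizable boundary points of $\Theta_n$ will have to be arithmetic as well.
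\end{remark}

\section*{Appendices}
\appendix

\section{Proof of Lemma~\ref{nocloning}}\label{appA}

Encode one half of a maximally entangled state $\Phi$ on $R\otimes\CC^K$. Let $\psi$ be a purification of the result, with $H_0$ consisting of $R$ and the purifying system. Let $E_S=\mathcal{R}_S^*(I)$, so that $0\le E_S\le I$, and let $P_S$ be the projection onto the range of $E_S$. Then $q_S=\ip{\psi}{E_S\psi}\le\|P_S\psi\|^2$.

Let $S\cap T=\emptyset$. Applying both decoders and discarding everything except $R$ and the two outputs $O_S,O_T$ gives a positive operator $\varrho$ of trace $\ip{\psi}{E_SE_T\psi}$. Since $\mathcal{R}_T$ is trace-nonincreasing, (\ref{model}) shows that $\tr_{O_T}\varrho\le q_S\Phi_{RO_S}$. So the range of $\varrho$ lies in that of the projection $\Phi_{RO_S}\otimes I$, and likewise in that of $\Phi_{RO_T}\otimes I$. The product of these two projections has norm $1/K<1$, so their ranges meet only in $0$. Hence $\varrho=0$. The positive operator $E_SE_T$ therefore annihilates $\psi$, and so does the projection $P_SP_T$ onto its range. \qed

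\section{Proof of Lemma~\ref{finite}}\label{appB}

The lemma is a reversible relative of Zielonka's theorem on asynchronous automata~\cite{Zielonka}. The first step of the proof, passing to a finite cover that admits retractions, is a known device in group theory; see, e.g.,~\cite{ABO}.

For $T\subseteq[n]$, let $U_k^T=U_k$ if $A_k\cap T=\emptyset$, and $U_k^T=I$ otherwise. Let $\Lambda$ be the group generated by the tuples $g_k=(U_k^T)_{T\subseteq[n]}$ under componentwise multiplication. It is finite, and $g_k$ commutes with $g_l$ when $A_k\cap A_l=\emptyset$. The component $T=\emptyset$ defines a representation $\pi$ of $\Lambda$ with $\pi(g_k)=U_k$.

Let $\Lambda_T$ be the subgroup generated by those $g_k$ with $A_k\cap T=\emptyset$. The homomorphism $r_T:(x_{T'})_{T'}\mapsto(x_{T\cup T'})_{T'}$ fixes these generators and sends the others to the identity. It is thus a retraction of $\Lambda$ onto $\Lambda_T$, and $r_Tr_{T'}=r_{T\cup T'}$. An element fixed by $r_{\{i\}}$ for all $i\in T$ is fixed by $r_T$, so
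\begin{equation}\label{intersection}
\bigcap_{i\in T}\Lambda_{\{i\}}=\Lambda_T .
\end{equation}

Let carrier $i$ have an orthonormal basis indexed by the cosets $\Lambda_{\{i\}}g$, and put
$$
\ket{g}=\bigotimes_{i=1}^n\ket{\Lambda_{\{i\}}g},\qquad g\in\Lambda .
$$
These vectors are orthonormal by (\ref{intersection}), because $\Lambda_{[n]}$ is trivial.

We claim that $\ket{g}\mapsto\ket{g_kg}$ can be implemented on $H_{A_k}$. For $i\notin A_k$ we have $g_k\in\Lambda_{\{i\}}$, so the $i$-th coset does not change. Suppose that $g$ and $g'$ have the same cosets for all $i\in A_k$. By (\ref{intersection}), $g'g^{-1}$ lies in $\Lambda_{A_k}$, whose generators commute with $g_k$. Hence $(g_kg')(g_kg)^{-1}=g'g^{-1}$, and $g_kg$ and $g_kg'$ again have the same cosets for all $i\in A_k$. So $g_k$ induces a map on the tuples of cosets that occur on $A_k$. This map is a permutation, because $g_k$ has finite order. Extending it by the identity on all other tuples, we obtain a unitary $\tilde U_k$ on $H_{A_k}$ with $\tilde U_k\ket{g}=\ket{g_kg}$.

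Finally, attach a copy of $H$ to carrier $1$, let each $\tilde U_k$ act trivially on it, and define
$$
V\xi=|\Lambda|^{-1/2}\sum_{g\in\Lambda}\ket{g}\otimes\pi(g)^{-1}\xi .
$$
This is an isometry, and the substitution $h=g_kg$ gives
$$
\tilde U_kV\xi=|\Lambda|^{-1/2}\sum_{h\in\Lambda}\ket{h}\otimes\pi(h)^{-1}U_k\xi=VU_k\xi,
$$
as required. \qed

\end{document}
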